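\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,total={6in,9in}]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{bigtheorem}{Main Theorem}
\renewcommand{\thebigtheorem}{\Alph{bigtheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bZ}{\mathbb Z}
\newcommand{\bF}{\mathbb F}
\newcommand{\Kh}{\mathrm{Kh}}
\newcommand{\Ex}{\mathrm{Ex}}
\newcommand{\rH}{\widetilde H}
\newcommand{\ext}{{\textstyle\bigwedge}}
\newcommand{\eps}{\varepsilon}

\title{Odd Khovanov homology and closed 3-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend the spectral sequence from odd Khovanov homology to framed instanton homology, previously known for branched double covers of links, to all closed oriented 3-manifolds. Its second page is an explicit bigraded abelian group attached to a word in the Lickorish generators. It depends only on the class of the word in an Artin group, but it is not an invariant of the 3-manifold. Its graded Euler characteristic determines the order of the first homology, the Casson--Walker--Lescop invariant and the $SO(3)$ quantum invariant at a fifth root of unity. The same hypercube of resolutions extends Tutte's golden identity from planar to linklessly embeddable graphs.
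\end{abstract}

\tableofcontents

\section{Introduction}

Odd Khovanov homology \cite{ORS} is a link homology that was designed with a 3-manifold in mind. Its reduced version is the second page of a spectral sequence converging to a Floer homology of the branched double cover of the mirror link. This was proved modulo $2$ for Heegaard Floer homology by Ozsv\'ath and Szab\'o \cite{OS}, and over $\bZ$ for framed instanton homology by Scaduto \cite{Sca}. The relationship is already visible in the Euler characteristic. The Jones polynomial at $-1$ gives the order of the first homology of the cover, and by a theorem of Mullins \cite{Mul} its derivative there, together with the signature, gives the Casson--Walker invariant.

Many 3-manifolds are not branched double covers of $S^3$; a hyperbolic manifold without symmetries is an example. In this article, we show that this whole picture exists nevertheless for every closed oriented 3-manifold.

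Our starting point is the observation of Schelstraete and Vaz \cite{SV} that the signs of odd Khovanov homology become systematic once one uses two kinds of saddles, one even and one odd. In terms of the Tait graph of a link diagram, the two saddles attach an edge and cut an edge. Both operations make sense for any graph, and they act naturally on the exterior algebra of its homology (Section~\ref{sec:homology}). On the topological side, recall that a graph in $S^3$ is \emph{flat} if each of its cycles bounds a disc whose interior misses the graph. Signed flat graphs present all closed oriented 3-manifolds (Section~\ref{sec:manifolds}), and the two sides match, signs included (Section~\ref{sec:ss}).

\begin{quote}
\textsc{Slogan:} \emph{For odd Khovanov homology to converge to Floer homology, the Tait graph need not be planar. It is enough that it be flat.}
\end{quote}

\begin{remark}[what is not proved]\label{rem:short}
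The result falls short of a categorification of 3-manifold invariants, because the homology depends on the presentation. This already happens for links \cite{Wat}. Up to mirroring, the torus knot $T(3,7)$ and the pretzel knot $P(-2,3,7)$ have the same branched double cover, while their Jones polynomials have three and five terms. The invariants of the 3-manifold are the limit of the spectral sequence and the three evaluations in Main Theorem~\ref{big:euler}.
\end{remark}

\begin{remark}[connections with earlier work]
Several ingredients are known. Polyak \cite{Pol}, building on \cite{MP}, presented all 3-manifolds by weighted planar ``chainmail'' graphs, and announced formulas for low-degree invariants as counts of rooted forests. Proposition~\ref{prop:heegaard} is a form of this presentation. Agol \cite{Ago} used deletion and contraction in chainmail graphs, with the surgery triangle, to construct L-spaces. Following Bloom \cite{Blo}, Nikonov \cite{Nik} defined odd Khovanov homology for principally unimodular bipartite graph-links, with signs chosen as in \cite{ORS}. Section~\ref{sec:homology} should be regarded as a version of the graphic case of that construction with explicit signs; see also \cite{JR} for the use of both $H_0$ and $H_1$ of subgraphs. All the gauge theory is taken from \cite{Sca}. Our contribution is the identification of the second page over $\bZ$ for all flat graphs, and the results of Section~\ref{sec:decat}.
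\end{remark}

\subsection{Extended summary}

\subsubsection{A spectral sequence for every 3-manifold}

To a signed graph $G$ we attach a bigraded abelian group $\Kh(G)$. It is invariant under the graph versions of the Reidemeister moves (Theorem~\ref{thm:invariance}). For a plane graph it is the reduced odd Khovanov homology of the medial link, up to conventions (Remark~\ref{rem:planar}). An embedding of $G$ in $S^3$ defines a closed connected oriented 3-manifold $Y(G)$.

\begin{bigtheorem}[Section~\ref{sec:ss}]\label{big:ss}
For every flat signed graph $G$, there is a spectral sequence over $\bZ$ with second page $\Kh(G)$ converging to the framed instanton homology $I^\#(Y(G))$. There is also one with second page $\Kh(G;\bF_2)$ converging to $\widehat{HF}(Y(G);\bF_2)$.
\end{bigtheorem}

Let $\mathcal A_g$ be the Artin group with one generator for each of the $3g-1$ Lickorish curves on the closed surface of genus $g$. Two generators satisfy the braid relation if their curves meet, and commute otherwise. This group surjects onto the mapping class group \cite{Lic}.

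\begin{bigtheorem}[Proposition~\ref{prop:heegaard}]\label{big:all}
A word $w$ in the Lickorish generators defines a flat signed graph $G_w$ such that $Y(G_w)$ is the manifold with Heegaard gluing map $w$. The bigraded group $\Kh(G_w)$ depends only on the class of $w$ in $\mathcal A_g$. In particular, Main Theorem~\ref{big:ss} applies to every closed connected oriented 3-manifold.
\end{bigtheorem}

\subsubsection{What is being categorified?}

Put $V_G(t)=\sum_{h,q}(-1)^ht^q\operatorname{rk}\Kh^{h,q}(G)$. Write $|H_1(Y)|$ for the order of $H_1(Y;\bZ)$, or $0$ if this group is infinite. Let $\lambda$ be the Casson--Walker--Lescop invariant, normalized as in \cite{Les}, so that it equals Casson's invariant on homology spheres. Let $\varphi$ be the golden ratio and $\theta=e^{4\pi i/5}$. Finally, let $Z$ be the Reshetikhin--Turaev invariant of the Fibonacci category with twist $\theta$, that is, the $SO(3)$ invariant at a fifth root of unity. We normalize it by $Z(S^3)=1$ and $Z(S^1\times S^2)=\varphi+2$.

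\begin{bigtheorem}[Section~\ref{sec:decat}]\label{big:euler}
Let $G$ be a flat signed graph and $Y=Y(G)$. Then
\[
V_G(-1)=|H_1(Y)|,\qquad V_G'(-1)=-12\,\lambda(Y),\qquad
(1-\theta)^{b_1(Y)}\,V_G(e^{\pi i/5})=Z(Y).
\]
\end{bigtheorem}

For every 3-manifold, one chain complex therefore computes a non-abelian quantum invariant and converges to instanton homology.

\subsubsection{The golden identity}

Let $F_G$ be the flow polynomial of a graph with edge set $E$. Tutte \cite{Tut} proved, in dual form, that $F_G(\varphi+2)=\varphi^{|E|}F_G(\varphi+1)^2$ for planar cubic graphs. Proofs and variants through quantum topology are given in \cite{FK,AK}. By a theorem of Robertson, Seymour and Thomas \cite{RST}, a graph has a flat embedding if and only if it has a linkless one.

For a cubic graph $G\subset S^3$, let $\langle G\rangle$ be its evaluation in the Fibonacci category, with all edges carrying the non-trivial colour and vertices normalized so that the planar theta graph has value $1$. Its modulus does not depend on the ribbon structure. For a plane graph this modulus is $|F_G(\varphi+1)|$ \cite{FK}.

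\begin{bigtheorem}[Section~\ref{subsec:golden}]\label{big:golden}
Every linklessly embeddable graph satisfies $F_G(\varphi+2)\geq 0$. Every connected flat cubic graph satisfies
\[F_G(\varphi+2)=\varphi^{|E|}\,|\langle G\rangle|^2 .\]
\end{bigtheorem}

\section{Odd Khovanov homology of signed graphs}\label{sec:homology}

This section is purely combinatorial. We define the two saddles, assemble them into a complex, and prove invariance. Graphs are finite, have at least one vertex, and may have loops and multiple edges. Edges carry auxiliary orientations, and homology has integer coefficients.

\subsection{Two saddles}

For a graph $\Gamma$, put
\[A(\Gamma)=\ext\big(\rH_0(\Gamma)\oplus H_1(\Gamma)\big).\]
We give $\rH_0$ quantum degree $1$ and $H_1$ quantum degree $-1$. A continuous map of graphs induces a degree-preserving map of algebras. In particular, attaching an edge $e$ gives the \emph{even saddle}
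\[j_e\colon A(\Gamma)\to A(\Gamma+e).\]

An oriented edge $f$ of $\Gamma$ defines a class $\partial f\in\rH_0(\Gamma-f)$ and a functional $f^*\in H^1(\Gamma)$, the coefficient of $f$ in a cycle. Exactly one of the two is non-zero. The \emph{odd saddle} $\gamma_f\colon A(\Gamma)\to A(\Gamma-f)$ is defined as follows.
\begin{itemize}
\item If $f$ is a bridge, then $A(\Gamma)=A(\Gamma-f)/(\partial f)$. We put $\gamma_f(x)=\partial f\wedge\tilde x$, where $\tilde x$ is any lift of $x$.
\item If $f$ is not a bridge, then $H_1(\Gamma-f)=\ker f^*$. We let $\gamma_f$ be the contraction $\iota_f$ with $f^*$.
\end{itemize}
In both cases $\gamma_f$ has quantum degree $1$, and it changes sign when $f$ is reversed.

\begin{lemma}\label{lem:saddles}
\begin{enumerate}
\item[(i)] Let $\phi\colon\Gamma\to\Gamma'$ be a continuous map that sends the open edge $f$ homeomorphically onto an open edge $f'$, preserving orientation, and sends $\Gamma-f$ into $\Gamma'-f'$. Then $\phi_*\gamma_f=\gamma_{f'}\phi_*$.
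\item[(ii)] For distinct edges, $j_ej_{e'}=j_{e'}j_e$, $\;j_e\gamma_f=\gamma_fj_e$ and $\gamma_f\gamma_{f'}=-\gamma_{f'}\gamma_f$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We have $\phi_*\partial f=\partial f'$ and $f'^*\circ\phi_*=f^*$. This gives the claim if both edges are bridges, or if neither is. In the only other case, $f$ is a bridge and $f'$ is not. Then $\partial f'=0$ and $f^*=0$, so both sides vanish.

(ii) The first identity is clear, and the second is a case of (i). For the third, suppose first that removing one edge does not change whether the other is a bridge. The identity then holds because multiplications by classes in $\rH_0$ and contractions with classes in $H^1$ all anticommute. Otherwise $\{f,f'\}$ is a minimal edge cut. Orient the two edges so that $\partial f=\partial f'$ in $\rH_0(\Gamma-f-f')$. Then $f^*=-f'^*$ on $H_1(\Gamma)$, and the composites $\partial f\wedge\iota_{f'}$ and $\partial f'\wedge\iota_f$ are opposite.
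\end{proof}

\subsection{The complex}

A \emph{signed graph} $G$ has vertex set $V$, edge set $E=E_+\sqcup E_-$, and signs $\eps_e=\pm1$ for $e\in E_\pm$. Put $m_\pm=|E_\pm|$. The \emph{Laplacian} of $G$ is the quadratic form
\[\mathcal L(x)=\sum_{e=uv}\eps_e(x_u-x_v)^2\]
on functions $V\to\bZ$ modulo constants. Let $p_+$ and $p_-$ be its numbers of positive and negative eigenvalues, and put
\begin{equation}\label{eq:shifts}
h_0=(m_+-p_+)-(m_--p_-),\qquad q_0=m_--m_++p_+-2p_- .
\end{equation}

A \emph{state} is a subset $S\subset E$. We write $S_\pm=S\cap E_\pm$, and $G_S$ for the graph with vertices $V$ and edges $S$. The states are the vertices of a hypercube. Its arrows are $S\to S+e$ for negative $e$, labelled $j_e$, and $S\to S-f$ for positive $f$, labelled $\gamma_f$.

Choose a sign for each arrow so that the product around a face is $+1$ if both of its directions are positive edges, and $-1$ otherwise. This is the graded Koszul rule of \cite[Section~5]{SV}. For instance, order $E_-$, give every $\gamma_f$ the sign $+1$, and give $j_e$ the sign $(-1)^{|S_+|+\#\{x\in S_-:\,x<e\}}$. Two choices differ by a coboundary, so they lead to isomorphic complexes.

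\begin{definition}
Let $C(G)=\bigoplus_SA(G_S)$, with differential the sum of the signed arrows. The summand $A(G_S)$ has homological degree $|S_-|-|S_+|+h_0$, and its quantum degree is shifted by $|S_+|+q_0$. We write $\Kh(G)$ for the homology.
\end{definition}

By Lemma~\ref{lem:saddles} the differential squares to zero. It has bidegree $(1,0)$.

\begin{theorem}\label{thm:invariance}
The bigraded homotopy type of $C(G)$ is invariant under the following moves.
\begin{enumerate}
\item[\rm(R1)] Delete a loop, or delete a vertex of degree one together with its edge.
\item[\rm(R2a)] Delete two edges of opposite signs that join the same two distinct vertices.
\item[\rm(R2b)] Contract a path of two edges of opposite signs, with distinct ends and middle vertex of degree two.
\item[\rm(R3)] Replace a vertex of degree three, joined to distinct vertices $1,2,3$ with signs $+,+,-$, by a positive edge $12$ and negative edges $13$ and $23$.
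\end{enumerate}
\end{theorem}

\subsection{Proof of invariance}

We use delooping and Gaussian elimination, as in \cite{BN}, in a suitable local category.

Fix a non-empty finite set $T$ of \emph{terminals}. A \emph{local graph} is a graph $X$ whose vertices include $T$. A \emph{local operator} $X\to X'$ of parity $p$ is a family of maps $A(\Gamma\cup_TX)\to A(\Gamma\cup_TX')$, indexed by the graphs $\Gamma$ whose vertices include $T$. It is required to commute with the $j_e$, and to commute up to $(-1)^p$ with the $\gamma_f$, for edges of $\Gamma$. Continuous maps fixing $T$ give even local operators. The odd saddles of edges of $X$, and multiplications by classes in $\rH_0(X)\oplus H_1(X)$, give odd ones. We work in the additive category generated by local graphs and local operators.

Suppose that $G$ is the union of two signed graphs $G^{\rm out}$ and $X$ along $T$. The hypercube of $X$ is a complex in the local category. There is an additive functor from this category to complexes: sum over the states $S$ of $G^{\rm out}$, and multiply odd operators by $(-1)^{|S_+|}$. Applying it to the hypercube of $X$ and totalizing gives the hypercube of $G$, with signs obeying the graded Koszul rule. It therefore suffices to find homotopy equivalences in the local category.

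Delooping takes two forms. If $z$ is a cycle of $X$ passing once through an edge $e$, then $X=(X-e)\oplus z\wedge(X-e)$, and $\gamma_e$ is an isomorphism on the second summand. If $w\notin T$ is an isolated vertex and $y=[w]-[u]$ for a terminal $u$, then $X=(X-w)\oplus y\wedge(X-w)$. Moreover, a forest in which every component meets $T$ is determined, up to canonical isomorphism, by the partition it induces on $T$. We denote it by that partition, for instance $[12|3]$.

\medskip\noindent\emph{Move (R1).} One of the two states deloops, and the saddle identifies one of its summands with the other state. The other summand remains.

\medskip\noindent\emph{Move (R2a).} Let $e$ be negative and $f$ positive, and let $z$ be the cycle they form. The map $j_e\colon X_{f}\to X_{ef}$ is an isomorphism onto a complement of $z\wedge X_{ef}$, and $\gamma_f$ maps $z\wedge X_{ef}$ isomorphically onto $X_e$. After both cancellations, $X_\emptyset$ remains.

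\medskip\noindent\emph{Move (R2b).} With the same signs, deloop $X_\emptyset$ using $y=\pm\partial f$. The map $\gamma_f\colon X_f\to X_\emptyset$ is an isomorphism onto the second summand, and $j_e$ maps the first summand isomorphically onto $X_e$. The state $X_{ef}$ remains, and gluing it in is homotopy equivalent to identifying the ends of the path.

\medskip\noindent\emph{Move (R3).} We show that both sides reduce to a complex
\begin{equation}\label{eq:R3}
[12|3]\longrightarrow[1|2|3]\oplus[123]\longrightarrow[13|2]\oplus[1|23]
\end{equation}
in which each of the six components is, up to sign, the even saddle that joins two blocks or the odd saddle that separates them. By Lemma~\ref{lem:saddles}(i), these saddles do not depend, up to sign, on the forests that represent the partitions.

In the triangle, write $a=23$, $b=13$ and $c=12$. Deloop $X_{abc}=X_{ab}\oplus z\wedge X_{ab}$, and cancel the second summand against the state $X_{ab}$ by means of $\gamma_c$. The maps from $X_{ac}$ and $X_{bc}$ to the first summand are both $\pm\mathrm{id}_{[123]}$. Cancel the first of them. The states $X_c$, $X_\emptyset$, $X_{bc}$, $X_b$ and $X_a$ remain. The only new component goes from $X_{bc}$ to $X_a$, and it is $\pm\gamma_c\colon X_{ac}\to X_a$ under the identification $X_{bc}=X_{ac}$. This has the form \eqref{eq:R3}.

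In the star, let $a,b,c$ now join the centre $w$ to $1,2,3$. Deloop $X_\emptyset$ using $y=[w]-[3]$, and cancel the first summand against $X_c$ by means of $j_c$. The maps from $X_a$ and $X_b$ to the second summand are both $\pm\mathrm{id}_{[1|2|3]}$. Cancel the first of them. The states $X_{ab}$, $X_b$, $X_{abc}$, $X_{ac}$ and $X_{bc}$ remain. The only new component goes from $X_b$ to $X_{ac}$, and it is $\pm j_c\colon X_a\to X_{ac}$ under the identification $X_b=X_a$. This also has the form \eqref{eq:R3}.

After rescaling objects by signs, the two complexes agree on the four components that leave $[12|3]$ and $[1|2|3]$. The two composites through $[1|2|3]$ are non-zero, as one sees by taking $\Gamma$ to be three isolated vertices. The relation $d^2=0$ then determines the two remaining signs, so the complexes are isomorphic.

\medskip\noindent\emph{Gradings.} The first row of the following table is the bidegree shift of the complex before the move relative to the complex after it, as read from the reductions above with $(h_0,q_0)$ left out. The second row is the corresponding difference in $(p_+,p_-)$.
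\[
\begin{array}{c|ccccccc}
&-\text{ loop}&+\text{ loop}&-\text{ leaf}&+\text{ leaf}&\text{(R2a)}&\text{(R2b)}&\text{(R3)}\\ \hline
(h,q)&(1,-1)&(-1,1)&(0,1)&(0,0)&(0,0)&(0,1)&(-1,1)\\
(p_+,p_-)&(0,0)&(0,0)&(0,1)&(1,0)&(0,0)&(1,1)&(1,0)
\end{array}
\]
For (R2b), the middle vertex splits off a hyperbolic plane. For (R3), the Laplacian of the star is that of the triangle plus $(x_w-x_1-x_2+x_3)^2$. In each column, the change in \eqref{eq:shifts} cancels the first row. This proves Theorem~\ref{thm:invariance}.\qed

\section{Flat graphs and 3-manifolds}\label{sec:manifolds}

In this section we attach a hypercube of 3-manifolds to a signed graph in $S^3$. We show that its vertices and arrows are standard when the graph is flat, and that every 3-manifold is presented by a flat graph. All embeddings are tame.

\subsection{The hypercube of resolutions}

Thicken a graph $\Gamma\subset S^3$ to a ball for each vertex and a tube for each edge, and let $\Ex(\Gamma)$ be the exterior. For a signed graph $G\subset S^3$ and a state $S$, let $Y_S$ be the double of $\Ex(G_S)$, oriented as its first copy.

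An edge $e\notin S$ meets $\Ex(G_S)$ in an arc, whose double is a knot $K_e\subset Y_S$. We frame it by the double of a parallel arc. The choice of parallel arc does not matter, since a twist cancels against its mirror image. Surgery on $K_e$ with this framing removes the tube of $e$ from both copies and glues the two resulting annuli, so it produces $Y_{S+e}$. The dual knot is the meridian $\mu_e\subset\partial\Ex(G_{S+e})$ of the tube, framed by this surface. We orient $K_e$ along $e$ in the first copy, and $\mu_e$ so that it links $e$ positively.

\begin{definition}
The manifold $Y(G)$ is obtained from $Y_\emptyset$ by surgery on every $K_e$ with coefficient $-\eps_e$.
\end{definition}

Fix a \emph{root} $v_0\in V$, and identify $\mathcal L$ with a matrix indexed by $V-v_0$.

\begin{lemma}\label{lem:kirby}
There is a link in $S^3$ with components $U_v$ for $v\neq v_0$ and $K_e$ for $e\in E$ that has the following properties.
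\begin{enumerate}
\item[(i)] The $0$-framed sublink $L_S$ formed by all $U_v$ and the $K_e$ with $e\in S$ presents $Y_S$. Its linking matrix has $b_+=b_-=|S|-b_1(G_S)$.
\item[(ii)] The whole link $L_G$, with framings $0$ on $U_v$ and $-\eps_e$ on $K_e$, presents $Y(G)$. Its linking matrix is integrally congruent to $\mathcal L\oplus\operatorname{diag}(-\eps_e)$.
\item[(iii)] The union of the knots dual to the $K_e$ is zero in $H_1(Y(G);\bF_2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Join the ball of each $v\ne v_0$ to the root ball by an arc, keeping these arcs disjoint from $G$ and from each other. Drilling them out of $\Ex(G_\emptyset)$ leaves a ball $B$. We recover $\Ex(G_\emptyset)$ by attaching 2-handles to $B$ along disjoint circles $U_v\subset\partial B$. So $Y_\emptyset$ is $0$-surgery on the $U_v$ in the double $S^3$ of $B$.

The reflection of this double reverses the orientation of $S^3$, and it reverses each $K_e$ and each framing curve. Hence the $K_e$ have framing $0$ and pairwise linking numbers $0$. With suitable orientations, $\operatorname{lk}(U_v,K_e)$ is the coefficient $M_{ve}$ of $v$ in $\partial e$. This gives (i). Eliminating the entries $-\eps_e$ leaves $M\operatorname{diag}(\eps_e)M^T=\mathcal L$, which gives (ii).

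In $H_1(Y(G))=\operatorname{coker}\mathcal L$, the knot dual to $K_e$ represents $\pm\partial e$. Modulo $2$, the sum of these classes is the diagonal of $\mathcal L$. Over $\bF_2$ we have $x^T\mathcal Lx=\operatorname{diag}(\mathcal L)\cdot x$. So the diagonal is orthogonal to the kernel of $\mathcal L$, and it lies in the image. This gives (iii).
\end{proof}

Put $b(S)=\operatorname{rk}\rH_0(G_S)+b_1(G_S)$. Call a 2-handle cobordism a \emph{split} if its attaching knot is a $0$-framed unknot, and a \emph{merge} if its attaching knot meets an embedded sphere transversely once. The dual knot of either kind is a knot of the other kind.

\begin{lemma}\label{lem:flat}
Let $G$ be flat.
\begin{enumerate}
\item[(i)] $Y_S\cong\#^{b(S)}S^1\times S^2$.
\item[(ii)] If $e\in S$ is a bridge of $G_S$, then $\mu_e$ bounds a disc in $\Ex(G_S)$, so its 2-handle is a split. Otherwise its 2-handle is a merge.
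\item[(iii)] Suppose that two edges $e,f\notin S$ join the same two distinct components of $G_S$. Then $K_e\cup K_f\subset Y_S$ is $S^1\times\{\text{two points}\}$ in an $S^1\times S^2$ summand, with the product framing.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $e$ lie on a cycle of $G_S$, and let $\Delta$ be a disc given by flatness for this cycle. It meets $\Ex(G_S)$ in a disc whose boundary crosses $\mu_e$ once. The double of that disc is a sphere meeting $\mu_e$ once, which proves the second half of (ii).

Cutting $\Ex(G_S)$ along the disc gives the exterior of $G_S\cup\Delta$, and this complex collapses onto $G_{S-e}$. So $\Ex(G_S)$ is homeomorphic to $\Ex(G_{S-e})$ with a 1-handle attached. The homeomorphism may be chosen to preserve the meridians of the bridges of $G_S$, which lie away from $\Delta$. A 1-handle adds an $S^1\times S^2$ summand to the double. By induction, (i) and the first half of (ii) reduce to the case of a forest. Both are clear there, since the exterior is a punctured $S^3$.

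For (iii), note that $e$ is a bridge of $G_{S+e}$. By (ii), $K_e$ meets a sphere once, so it is $S^1\times\{\text{point}\}$ in a summand. Any framing of this knot becomes the product framing after a diffeomorphism rotating the spheres. Now take a cycle of $G_{S+e+f}$ through $e$ and $f$. A disc given by flatness meets $\Ex(G_S)$ in a rectangle with opposite sides on $e$ and $f$. Its double is an annulus between $K_e$ and $K_f$ that induces their framings.
\end{proof}

Write $U_S=H_1(Y_S)$. For the cobordism $W$ of a merge $Y_S\to Y_{S'}$ we have $H_1(W)=U_{S'}$, and this gives a surjection $U_S\to U_{S'}$. For a split we get in the same way a surjection $U_{S'}\to U_S$, whose kernel is generated by the class $u$ of the dual knot.

\begin{lemma}\label{lem:H1}
Let $G$ be flat. There are isomorphisms $U_S=\rH_0(G_S)\oplus H^1(G_S)$ with $[K_e]=\partial e$ for $e\notin S$ and $[\mu_e]=e^*$ for $e\in S$. The surjections above preserve the two summands. They are the natural quotients by $\partial e$ or by $e^*$.
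\end{lemma}

\begin{proof}
Alexander duality gives $H_1(\Ex(G_S))=H^1(G_S)$, with $\mu_e\mapsto e^*$. This group is generated by curves on the boundary, so the Mayer--Vietoris sequence reads
\[0\to H^1(G_S)\to U_S\to\rH_0(G_S)\to0.\]
The map folding $Y_S$ onto $\Ex(G_S)$ splits the sequence and kills the double of any arc. Thus $[K_e]=\partial e$. Both $U_S$ and $U_{S+e}$ are generated by meridians and by doubles of arcs between vertex balls. These curves can be chosen away from the surgery, and the last statement follows.
\end{proof}

\subsection{Heegaard splittings}

Let $D$ be a disc with $g$ marked points on its horizontal diameter. Remove a small disc around each of them, and let $\Sigma_g$ be the double of what remains. The Lickorish curves are:
\begin{itemize}
\item $a_i$, the double of the vertical arc from the $i$th hole down to $\partial D$;
\item $b_i$, the boundary of the $i$th hole;
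\item $c_i$, the double of the horizontal arc between holes $i$ and $i+1$.
\end{itemize}
Let $H$ be the handlebody in which the $b_i$ bound discs.

Given a word $w$ of length $m$ in these letters and their inverses, we build $G_w$ as follows. Identify the exterior of the root ball with $[-1,m+2]\times D$. Draw $g$ \emph{wires}, the products of $[0,m+1]$ with the marked points.
\begin{itemize}
\item If the $k$th letter is $a_i^{\pm1}$ or $c_i^{\pm1}$, add the corresponding arc in $\{k\}\times D$ as an edge of sign $\pm$.
\item If it is $b_i^{\pm1}$, declare the part of wire $i$ over $[k-\frac13,k+\frac13]$ to be an edge of sign $\mp$.
\end{itemize}
The vertices are the root and the remaining segments of the wires, each shrunk to a point.

\begin{proposition}\label{prop:heegaard}
The graph $G_w$ is flat and $Y(G_w)\cong H\cup_w\overline H$. The bigraded group $\Kh(G_w)$ depends only on the class of $w$ in $\mathcal A_g$.
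\end{proposition}

\begin{proof}
We may check flatness before shrinking the segments. The graph lies in a horizontal plane, apart from the edges going straight down to the root. A cycle avoiding the root bounds a disc in the plane, and we push the interior of that disc upwards. A cycle through the root consists of two vertical edges and a path in the plane. It bounds the vertical strip below that path, coned off in the root ball. The interior of this disc meets the graph only along vertical edges, so we push it slightly to one side.

Let $S$ be the set of edges coming from the letters $b_i^{\pm1}$. Then $\Ex(G_S)$ is the exterior of the unbroken wires and the root, and
\[Y_S=H\cup\big([\tfrac12,m+\tfrac12]\times\Sigma_g\big)\cup\overline H .\]
For a letter $a_i^{\pm1}$ or $c_i^{\pm1}$, the knot $K_e$ is the corresponding curve in $\{k\}\times\Sigma_g$ with its surface framing, and its coefficient is $-\eps_e=\mp1$. For a letter $b_i^{\pm1}$, the knot $\mu_e$ is $b_i\subset\{k\}\times\Sigma_g$ with its surface framing. Surgery with coefficient $-\eps_e$ on $K_e$ is surgery with coefficient $\eps_e=\mp1$ on the dual knot $\mu_e$. In both cases the surgery inserts the Dehn twist named by the letter, which identifies $Y(G_w)$.

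Exchanging adjacent letters with disjoint curves does not change the signed graph. Cancelling a letter against its inverse is (R2a) or (R2b). If $x$ is a curve meeting $b_i$, then replacing $b_i^{-1}x^{-1}b_i^{-1}$ by $x^{-1}b_i^{-1}x^{-1}$ is (R3). These relations present $\mathcal A_g$, so Theorem~\ref{thm:invariance} applies.
\end{proof}

Every closed connected oriented 3-manifold has a Heegaard splitting, and the Lickorish twists generate the mapping class group. This proves Main Theorem~\ref{big:all}.

\section{The spectral sequence}\label{sec:ss}

This section proves Main Theorem~\ref{big:ss}. The plan is modelled on the comparison of hypercubes in \cite[Section~3.3]{SV}.
\begin{enumerate}
\item[(i)] The link surgeries spectral sequence has a first page made of standard maps between the groups $\ext U_S$, with unknown signs.
\item[(ii)] The complex $C(G)$ has the same form, with explicit signs.
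\item[(iii)] The relation $d^2=0$ matches the signs on all faces except the ladybugs. We treat these by a naturality argument.
\end{enumerate}

\subsection{Review of the link surgeries spectral sequence}

Consider a merge or a split $Y\to Y'$ between connected sums of copies of $S^1\times S^2$. Its \emph{standard map} $\sigma\colon\ext H_1(Y)\to\ext H_1(Y')$ is defined as follows. For a merge, it is induced by the surjection on $H_1$. For a split, it is $x\mapsto u\wedge\tilde x$, where $u$ is the class of the oriented dual knot and $\tilde x$ is a lift of $x$.

Recall that $I^\#$ assigns maps to cobordisms with homology orientations. These maps are natural under diffeomorphisms, and they change sign with the homology orientation.

\begin{theorem}[{Scaduto \cite[Theorem~2.3 and Sections~6--8]{Sca}}]\label{thm:scaduto}
\begin{enumerate}
\item[(a)] Let $L$ be a framed link with $m$ components in a closed connected oriented 3-manifold $Y$, with $[L]=0$ in $H_1(Y;\bF_2)$. For $v\in\{0,1\}^m$, let $Y_v$ be the result of $v$-surgery. There is a spectral sequence over $\bZ$ converging to $I^\#(Y)$ with $E^1=\bigoplus_vI^\#(Y_v)$. The differential $d^1$ is a signed sum of the 2-handle maps. Around each face, the homology orientations have equal composites and the product of the signs is $-1$.
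\item[(b)] If $Y$ is a connected sum of copies of $S^1\times S^2$, there is an isomorphism $I^\#(Y)\cong\ext H_1(Y)$, natural up to an overall sign. Merges and splits induce their standard maps up to sign.
\end{enumerate}
\end{theorem}

The same statements hold for $\widehat{HF}$ over $\bF_2$ \cite[Theorem~4.1 and Proposition~6.1]{OS}.

Let $G$ be flat, and let $L\subset Y(G)$ be the link dual to the $K_e$. The surgery triads are the cyclic rotations of the triples of coefficients $(\infty,n,n+1)$. For a negative edge we use the triad $(1,\infty,0)$ on $K_e$, and for a positive edge the triad $(-1,0,\infty)$. This frames $L$ so that the $Y_v$ are the $Y_S$, with arrows $S\to S+e$ for negative $e$ and $S\to S-f$ for positive $f$.

By Lemmas~\ref{lem:kirby}(iii) and~\ref{lem:flat}, Theorem~\ref{thm:scaduto} applies. The first page is $\bigoplus_S\ext U_S$, and the component of $d^1$ along an arrow is $c_I\,\sigma$ for some $\pm1$-valued 1-cochain $c_I$ on the hypercube.

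\subsection{An isomorphism up to signs}

By Lemma~\ref{lem:H1}, the algebra $\ext U_S$ acts on $A(G_S)$, with $\rH_0$ acting by multiplication and $H^1$ by contraction. This module is free on a generator $o_S$ of the top exterior power of $H_1(G_S)$. Define an isomorphism
\[\Phi_S\colon\ext U_S\to A(G_S),\qquad\Phi_S(x)=(-1)^{|x|\,b_1(G_S)}\;x\cdot o_S,\]
where $|x|$ is the exterior degree.

\begin{lemma}\label{lem:projective}
Under the $\Phi_S$, the saddle along an arrow $S\to S'$ is a sign times the standard map. With $\beta=b_1(G_S)$, the sign is given by the following table, in which ``bridge'' refers to the larger of the two graphs.
\[
\begin{array}{l|l|l|l}
\text{saddle}&\text{cobordism}&\text{orientations}&\text{sign}\\ \hline
j_e,\text{ bridge}&\text{merge}&o_S=\pm o_{S'}&\pm1\\
j_e,\text{ not a bridge}&\text{split},\ u=e^*&o_S=\pm\iota_eo_{S'}&\pm(-1)^{\beta+1}\\
\gamma_f,\text{ bridge}&\text{split},\ u=\partial f&o_S=\pm o_{S'}&\pm(-1)^{\beta}\\
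\gamma_f,\text{ not a bridge}&\text{merge}&\iota_fo_S=\pm o_{S'}&\pm1
\end{array}
\]
\end{lemma}

\begin{proof}
The second column follows from Lemmas~\ref{lem:flat}(ii) and~\ref{lem:H1}. Assume the sign $+$ in the third column. In the four cases, the saddle sends $x\cdot o_S$ to $\sigma(x)\cdot o_{S'}$ multiplied by $1$, $(-1)^{|x|}$, $1$ and $(-1)^{|x|}$ respectively. In the second case this is because $\tilde x\cdot\iota_eo_{S'}=(\tilde x\wedge u)\cdot o_{S'}$. In the fourth it is because $\iota_f$ anticommutes with the action of $U_S$. The values of $b_1(G_{S'})$ are $\beta$, $\beta+1$, $\beta$ and $\beta-1$. Substituting in the definition of $\Phi$ gives the last column.
\end{proof}

So $C(G)$ is also $\bigoplus_S\ext U_S$, with components $c\,\sigma$ for a 1-cochain $c$. Reducing modulo $2$ proves the Heegaard Floer part of Main Theorem~\ref{big:ss}.

Write $\delta c$ for the product of $c$ around a face. Since the hypercube is contractible, two complexes of this form are isomorphic when their cochains have the same coboundary.

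\subsection{The ladybugs}

Consider the face with vertices $S$, $S+e$, $S+f$ and $S+e+f$. We call it a \emph{ladybug} if $e$ and $f$ have opposite signs and join the same two distinct components of $G_S$. In that case we take $e$ negative and $f$ positive, and define $\eta=\pm1$ by $\partial e=\eta\,\partial f$ in $\rH_0(G_S)$.

\begin{lemma}\label{lem:faces}
On a face that is not a ladybug, $\delta c=\delta c_I$. On a ladybug, $\delta c=-\eta$.
\end{lemma}

\begin{proof}
A composite of two standard maps is non-zero, unless perhaps it is a split followed by a merge. If $e$ and $f$ do not join the same two distinct components of $G_S$, then opposite arrows of the face have the same type. So one of the two paths is not a split followed by a merge. If they do join the same two components and have the same sign, then both paths are a merge followed by a split. In either case some composite is non-zero, and $d^2=0$ determines the product of the four signs.

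A ladybug has initial vertex $S+f$. The product $\delta c$ does not depend on the choice of the generators $o$. Choose $o_{S+e}=o_{S+f}=o_S$ and $o_{S+e+f}=z\wedge o_S$, where $z$ is a cycle with $e^*(z)=1$, and hence $f^*(z)=-\eta$. Put $\beta=b_1(G_S)$. By Lemma~\ref{lem:projective}, the path through $S$ has signs $(-1)^\beta$ and $1$. The path through $S+e+f$ has signs $(-1)^{\beta+1}$ and $-\eta$. Their product is $\eta$, and the graded Koszul rule contributes $-1$.
\end{proof}

\begin{lemma}\label{lem:kappa}
The ratio $\kappa=\delta c_I/\delta c$ is the same for all ladybugs of all flat signed graphs.
\end{lemma}

\begin{proof}
On a face, $\delta c_I$ does not depend on the signs of the isomorphisms in Theorem~\ref{thm:scaduto}(b), since each enters twice. It does not depend on the homology orientations either, since two choices with equal composites differ on an even number of arrows. So it depends only on the oriented diffeomorphism type of $Y_S$ together with the oriented framed link $(K_e,K_f)$. By Lemma~\ref{lem:flat}(iii), this type is determined by $b(S)\ge1$ and $\eta$. Reversing $e$ negates $\eta$ and exactly one of the four standard maps. With Lemma~\ref{lem:faces}, this shows that the ratio is a function $\kappa(b(S))$ of $b(S)$ alone.

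For $n\geq1$, take the plane graph with $n+2$ vertices and three edges: parallel edges $e$ and $f$ of opposite signs, and an edge $x$ from one of their ends to a third vertex. Its hypercube has two ladybugs, with $S=\emptyset$ and $S=\{x\}$. On the other four faces the ratio is $1$. The product of a coboundary over all six faces is $1$, so $\kappa(n+1)=\kappa(n)$.
\end{proof}

\begin{proof}[Proof of Main Theorem~\ref{big:ss}]
If $\kappa=1$, then $\delta c=\delta c_I$, and the first page is isomorphic to $C(G)$.

If $\kappa=-1$, conjugate the differential of $C(G)$ by the algebra automorphisms of $\ext U_S$ that act by $1$ on $\rH_0(G_S)$ and by $-1$ on $H^1(G_S)$. By Lemma~\ref{lem:H1}, this negates the splits with $u=e^*$ and fixes all other standard maps. We obtain an isomorphic complex with a new cochain $c'$. A ladybug contains exactly one split with $u=e^*$, so $\delta c'=-\delta c=\delta c_I$ there. On the other faces $\delta c'=\delta c_I$, by the first part of the proof of Lemma~\ref{lem:faces}. Again the first page is isomorphic to $C(G)$.
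\end{proof}

\begin{remark}\label{rem:planar}
Suppose that $G$ lies in a plane. Reflecting in the plane and exchanging the two copies of the exterior is an involution of $Y_S$. It exhibits $Y_S$ as the double cover of $S^3$ branched over the boundary of a planar neighbourhood of $G_S$, which is a resolution of the medial link. Our hypercube is then the one used in \cite{OS,Sca}. Comparing first pages shows that $\Kh(G)$ is the reduced odd Khovanov homology of the medial link, up to mirroring and regrading.
\end{remark}

\section{Decategorification}\label{sec:decat}

We first show that any 3-manifold invariant satisfying a certain skein relation is an evaluation of $V_G$. We check this relation for the Fibonacci invariant and for the Casson--Walker--Lescop invariant, which proves Main Theorem~\ref{big:euler}. We then prove the golden identity.

\subsection{A skein relation for 3-manifolds}

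For a framed link $L\subset S^3$, let $b_\pm$ be the numbers of positive and negative eigenvalues of its linking matrix. If a component is singled out, write $L_n$ for the link with framing $n$ on that component, and $L'$ for the link without it.

\begin{lemma}\label{lem:skein}
Let $R$ be a commutative ring with a unit $s$. Let $\zeta$ be an $R$-valued invariant of closed oriented 3-manifolds with $\zeta(\#^bS^1\times S^2)=(1-s)^b$ for all $b\geq0$. Put $W(L)=(-1)^{b_-}s^{2b_--b_+}\zeta(S^3_L)$, and suppose that
\begin{equation}\label{eq:skein}
W(L_{n+1})=s^{-1}W(L_n)+W(L')
\end{equation}
always holds. Then $\zeta(Y(G))=V_G(-s)$ for every flat signed graph $G$.
\end{lemma}

\begin{proof}
Put $P_S=(1-s)^{\operatorname{rk}\rH_0(G_S)}(1-s^{-1})^{b_1(G_S)}$ and $J=\sum_S(-1)^{|S_-|}s^{|S_+|}P_S$. Since $h_0+q_0=-p_-$, the Euler characteristic of $C(G)$ is
\[V_G(-s)=(-1)^{p_-}s^{q_0}J .\]
By Lemmas~\ref{lem:kirby}(i) and~\ref{lem:flat}(i),
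\[W(L_S)=(-s)^{|S|-b_1(G_S)}(1-s)^{b(S)}=(-s)^{|S|}P_S .\]
Relation \eqref{eq:skein} gives $W(L_1)=s^{-1}W(L_0)+W(L')$ and $W(L_{-1})=s\,W(L_0)-s\,W(L')$. Applying these to every component $K_e$ of $L_G$, we obtain
\[W(L_G)=\sum_Ss^{m_+-|S_-|}(-1)^{m_+-|S_+|}\,W(L_S)=(-s)^{m_+}J .\]
By Lemma~\ref{lem:kirby}(ii), the link $L_G$ has $b_\pm=p_\pm+m_\mp$. Hence $\zeta(Y(G))=(-1)^{p_-}s^{q_0}J$.
\end{proof}

\subsection{The Fibonacci invariant}

The Fibonacci category has two simple objects, $\mathbf 1$ and $\tau$. The object $\tau$ has dimension $\varphi$ and twist $\theta$. Let $\{L\}$ be the evaluation of a framed link with every component coloured by $\Omega=\mathbf1+\varphi\tau$. By definition \cite{RT,Tur},
\[Z(S^3_L)=\Delta_+^{-b_+}\Delta_-^{-b_-}\{L\},\qquad\Delta_\pm=1+\varphi^2\theta^{\pm1}.\]
Put $s=\theta^{-1}$. From $\varphi^2=1-\theta-\theta^{-1}$ we get
\[\Delta_+=s^{-1}(1-\theta),\qquad\Delta_-=-s^2(1-\theta),\qquad\varphi+2=(1-s)(1-\theta).\]

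Let $\zeta(Y)=(1-\theta)^{-b_1(Y)}Z(Y)$. Then $\zeta(\#^bS^1\times S^2)=(1-s)^b$, and $W(L)=(1-\theta)^{-N}\{L\}$ for a link with $N$ components. Raising a framing by one replaces $\Omega$ by
\[\mathbf1+\theta\varphi\tau=\theta\,\Omega+(1-\theta)\mathbf1 .\]
So $\{L_{n+1}\}=\theta\{L_n\}+(1-\theta)\{L'\}$, which is \eqref{eq:skein}. Since $-s=e^{\pi i/5}$, Lemma~\ref{lem:skein} gives the third identity of Main Theorem~\ref{big:euler}.

\subsection{The Casson--Walker--Lescop invariant}

We use three facts from \cite{Les,Wal}.
\begin{enumerate}
\item[(1)] $\lambda(\#^bS^1\times S^2)$ is $-1/12$ for $b=1$, and $0$ for $b\neq1$.
\item[(2)] Let $L$ be an integrally framed link with $N$ components and linking matrix $\Lambda$. Lescop's surgery formula \cite[1.4.8]{Les} has the form
\[(-1)^{b_-}\lambda(S^3_L)=\sum_{I\ne\emptyset}\det(\Lambda_{I^c})\,\xi(L_I)+\Pi_N(\Lambda)+\frac{b_+-b_-}{8}\det\Lambda .\]
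Here $I$ runs over sets of components, and $\Lambda_{I^c}$ is the linking matrix of the other components. The number $\xi(L_I)$ is an invariant of the unframed sublink, and $\Pi_N$ is a universal polynomial in the entries of $\Lambda$.
\item[(3)] On rational homology spheres put $\bar\lambda=\lambda/|H_1|$. If $K$ is a null-homologous knot in a rational homology sphere $Y$, there is a constant $C_K$ such that for all $k>0$,
\[k\,\bar\lambda(Y_k(K))=k\,\bar\lambda(Y)+C_K-\frac{(k-1)(k-2)}{24}.\]
\end{enumerate}

Take $R=\mathbb Q[\epsilon]/(\epsilon^2)$, $s=1+\epsilon$ and $\zeta=|H_1|+12\lambda\epsilon$. By (1), $\zeta$ has the required values on $\#^bS^1\times S^2$. We have $W(L)=\det\Lambda+\omega(L)\,\epsilon$, where
\[\omega(L)=12(-1)^{b_-}\lambda(S^3_L)+(2b_--b_+)\det\Lambda .\]
The constant term of \eqref{eq:skein} is the linearity of the determinant in a diagonal entry. It remains to show that
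\[\mathcal D=\omega(L_{n+1})-\omega(L_n)+\det\Lambda_n-\omega(L')\]
vanishes, where $\Lambda_n$ and $\Lambda'$ denote the linking matrices of $L_n$ and $L'$.

If $\det\Lambda\neq0$, then $2b_--b_+=\frac N2-\frac32(b_+-b_-)$. So the signature term of (2) cancels in $\omega$. The terms involving $\xi$ cancel in $\mathcal D$, again by linearity of determinants. Hence $\mathcal D$ is a universal polynomial in the entries of $\Lambda_n$.

It suffices to check that $\mathcal D=0$ on a Zariski dense set of symmetric integer matrices. We take those for which $\Lambda_n$ is positive definite and the off-diagonal entries of the distinguished row are multiples of $a=\det\Lambda'$. The distinguished component is then a null-homologous knot $K$ in $Y=S^3_{L'}$. The links $L_n$ and $L_{n+1}$ present $Y_k(K)$ and $Y_{k+1}(K)$, where $\det\Lambda_n=ak$. For a positive definite link, $\omega=|H_1|(12\bar\lambda-N)$. Therefore
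\[\mathcal D/a=12\big[(k+1)\bar\lambda(Y_{k+1}(K))-k\bar\lambda(Y_k(K))-\bar\lambda(Y)\big]+k-1,\]
and this is zero by (3).

Lemma~\ref{lem:skein} now gives $|H_1(Y(G))|+12\lambda(Y(G))\epsilon=V_G(-1)-V_G'(-1)\epsilon$. This completes the proof of Main Theorem~\ref{big:euler}.\qed

\subsection{The golden identity}\label{subsec:golden}

Recall that $F_G(Q)=\sum_S(-1)^{|E|-|S|}Q^{b_1(G_S)}$. Fix a unitary modular category of global dimension $Q$. We use the following standard properties of its TQFT $\mathcal Z$ \cite{Tur,BHMV}, whose values on closed manifolds we need only up to a phase.
\begin{itemize}
\item State spaces are Hilbert spaces, and $|\mathcal Z(\#^bS^1\times S^2)|=Q^{(b-1)/2}$.
\item Colouring a framed knot by the Kirby colour gives $Q^{1/2}$ times the invariant of the surgered manifold.
\item On a curve in a surface, the Kirby colour acts as $Q$ times the orthogonal projection onto the subspace where the curve has the trivial colour. The projections of disjoint curves commute.
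\end{itemize}

\begin{proposition}\label{prop:positive}
Let $G$ be a connected flat graph, and put $g=b_1(G)$. Let $v=\mathcal Z(\Ex(G))$, and let $\pi_e$ be the projection attached to $\mu_e$. Then
\[F_G(Q)=Q^{(g+1)/2}\,\Big\|\prod_{e\in E}(1-\pi_e)\,v\Big\|^2 .\]
\end{proposition}

\begin{proof}
Surgery on the $\mu_e$ with $e\notin S$ turns the double $Y_E$ into $Y_S$. By Lemma~\ref{lem:flat}(i),
\[\Big\langle v,\prod_{e\notin S}\pi_e\,v\Big\rangle=Q^{-(|E|-|S|)/2}\,Q^{(b(S)-1)/2}.\]
There is no phase, because the left side is non-negative. Since $b(S)=2b_1(G_S)+|V|-|S|-1$, the right side equals $Q^{b_1(G_S)-(g+1)/2}$. Now expand the orthogonal projection $\prod_e(1-\pi_e)$.
\end{proof}

\begin{proof}[Proof of Main Theorem~\ref{big:golden}]
Take the Fibonacci category, for which $Q=\varphi+2$. A linklessly embeddable graph has a flat embedding \cite{RST}, and the flow polynomial is multiplicative over components. So Proposition~\ref{prop:positive} gives the inequality.

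If $G$ is cubic, the state space of $\partial\Ex(G)$ has an orthogonal basis given by the admissible colourings of $G$ inside its neighbourhood. The image of $\prod_e(1-\pi_e)$ is spanned by the vector $x$ in which every edge has colour $\tau$. The squared norm of a basis vector is $Q^{(g-1)/2}$ times the product of the theta values at the vertices, divided by the product of the dimensions of the edge colours \cite[Theorem~4.11]{BHMV}. So $\|x\|^2=Q^{(g-1)/2}\varphi^{-|E|}$. Pairing $x$ with $v$ evaluates the coloured graph in $S^3$, so $|\langle x,v\rangle|=Q^{-1/2}|\langle G\rangle|$. Therefore
\[F_G(Q)=Q^{(g+1)/2}\,\frac{|\langle x,v\rangle|^2}{\|x\|^2}=\varphi^{|E|}\,|\langle G\rangle|^2.\qedhere\]
\end{proof}

\begin{remark}
The inequality fails for the Petersen graph, whose flow polynomial is
\[(Q-1)(Q-2)(Q-3)(Q-4)(Q^2-5Q+10).\]
By \cite{RST}, the linklessly embeddable graphs are closed under minors and under star--triangle exchanges in both directions, and every other graph can be turned into the Petersen graph by these operations. Hence $G$ is linklessly embeddable if and only if $F_{G'}(\varphi+2)\geq0$ for every graph $G'$ obtained from $G$ in this way.
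\end{remark}

\end{document}
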